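\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\IF{\mathbb{F}}
\def\LL{\mathcal{L}}\def\ups{\upsilon}\def\eps{\varepsilon}
\def\tu{\tilde{\upsilon}}\def\tth{\tilde{\theta}}
\def\Dr{\breve{D}}\def\xr{\breve{\xi}}\def\HS{\mathrm{HS}}
\def\Cov{\operatorname{Cov}}\def\Var{\operatorname{Var}}

\title{Fisher and Wilks expansions beyond the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ i.i.d.\ observations and a parameter of dimension $d$, the Fisher and Wilks
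expansions of Andresen and Spokoiny for the profile quasi maximum likelihood estimator
require $d^2=o(n)$. This paper shows that in three times differentiable models the
obstruction is a deterministic shift. With the shift included, both expansions hold
with a remainder of the optimal order $\sqrt{d/n}$ relative to their natural scale.
They cover $d\le cn$ for sub-exponential derivatives, and the same range up to a power
of $\log n$ for heavier tails. With four derivatives, the Wilks phenomenon for a
$p$-dimensional target holds if $d^2=o(n\sqrt p)$, and this is sharp for every $p$.
If the expected log-likelihood has $s+1$ derivatives, the shift can be removed for
$d=o(n^{1-1/s})$, which is minimax optimal. Under the original conditions alone, the
shifted Fisher expansion holds nearly up to $d=n^{3/4}$, but it can fail beyond
$n^{8/9}$.
\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62F12. Secondary 62F05, 62E17.

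\noindent\emph{Keywords:} profile likelihood, critical dimension, Wilks phenomenon,
leave-one-out, bias correction

\section{Introduction}

Let $Y_1,\dots,Y_n$ be i.i.d.\ and let $\LL(\ups)=\sum_i\ell(Y_i,\ups)$ be a possibly
misspecified log-likelihood. The parameter $\ups=(\theta,\eta)\in\R^d$ consists of a
target $\theta\in\R^p$ and a nuisance $\eta$. Let $\ups^*=(\theta^*,\eta^*)$ maximize
$\E\LL$, let $\tu=(\tth,\tilde\eta)$ maximize $\LL$, and let $\tu_0$ maximize $\LL$
subject to $\theta=\theta^*$. Inference on $\theta^*$ rests on the \emph{profile MLE}
$\tth$ and on the \emph{excess}
\[
T=2\{\LL(\tu)-\LL(\tu_0)\}.
\]
With $\IF=-\nabla^2\E\ell(Y,\ups^*)$, the efficient information and the standardized
efficient score are
\[
\Dr^2=n\bigl(\IF_{\theta\theta}-\IF_{\theta\eta}\IF_{\eta\eta}^{-1}\IF_{\eta\theta}\bigr),
\qquad
\xr=\Dr^{-1}\bigl(\nabla_\theta-\IF_{\theta\eta}\IF_{\eta\eta}^{-1}\nabla_\eta\bigr)\LL(\ups^*).
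\]
In this setting the main theorem of Andresen and Spokoiny \cite{AS}, who write $p^*$
for $d$, gives
\begin{equation}\label{old}
\Dr(\tth-\theta^*)=\xr+O_P\Bigl(\frac d{\sqrt n}\Bigr),\qquad
T=\|\xr\|^2+O_P\Bigl(\frac{d\sqrt p}{\sqrt n}+\frac{d^2}n\Bigr).
\end{equation}
Examples in \cite{AS,An} show that these errors can really occur, so $d\asymp\sqrt n$
is called the critical dimension. The bounds do not describe the laws of $\tth$ and
$T$ once the errors are large.

We show that the errors in \eqref{old} come from a deterministic vector $b$ and a
deterministic number $a$:
\begin{equation}\label{new}
\Dr(\tth-\theta^*)=\xr+b+O_P\Bigl(\sqrt{\frac{pd}n}\Bigr),\qquad
T=\|\xr+b\|^2+a+O_P\Bigl(\sqrt{\frac dn}\,\bigl(\sqrt p+\|b\|\bigr)\Bigr).
\end{equation}
This needs three derivatives of $\ell$ and holds essentially for all $d=o(n)$. Each
remainder is $\sqrt{d/n}$ times the fluctuation of the leading term, and this order
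cannot be improved. Three further results complete the picture.
\begin{itemize}
\item With four derivatives, the critical dimension for the Wilks phenomenon is
$d\asymp n^{1/2}p^{1/4}$.
\item If $\E\ell$ has $s+1$ derivatives and $p$ is fixed, a corrected estimator
satisfies the Fisher expansion without a shift for $d=o(n^{1-1/s})$. No estimator
does so in a larger range.
\item Under the conditions of \cite{AS} alone, and for fixed $p$, the shifted Fisher
expansion holds for $d=o(n^{3/4}/\sqrt{\log n})$. It does not hold for all $d=o(n)$,
so \eqref{new} needs some additional condition.
\end{itemize}

The proof of \eqref{new} controls the effect of deleting one observation and then
applies an Efron--Stein type inequality. This scheme is familiar from regression
\cite{LBE,Lo}. The difficulty in a general model is the third derivative of $\LL/n$,
whose norm can be of order $d^{3/2}/n$ already in logistic regression. We show that it
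stays bounded when one of its arguments is a vector that changes little under the
deletion of any group of at most $d$ observations. That stability in turn follows from
the bound on the third derivative, and the two estimates close.

For general estimating equations, the closest result is that of Lin, Su, Mou, Ding and
Wainwright \cite{Lin}. With three derivatives of the estimating function they isolate
the leading bias and show that the jackknife is asymptotically normal for $d$ nearly up
to $n^{2/3}$. Their tail conditions are similar to ours but not formally comparable.
Spokoiny \cite{Sp} reaches $n^{2/3}$ when the stochastic part of $\LL$ is linear. For
losses that depend on $\ups$ through a linear predictor, normality around a shifted
center goes back to Mammen \cite{Ma}, and limit laws are known even for $d\asymp n$
under assumptions on the design \cite{LBE,Lo,SCC}. Our results use no such structure.
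For $p=d$, the Wilks condition $d^{3/2}=o(n)$ is due to Portnoy \cite{Po} in
exponential families. Chardon, Pathak and Zhivotovskiy \cite{CPZ} show that it is sharp
in logistic regression with Gaussian design and zero signal. See \cite{He} for the
thresholds of classical multivariate tests, and \cite{AR,TR} for general models in
lower dimension. The condition $d^2=o(n\sqrt p)$ joins the threshold of \cite{AS} at
$p=1$ to that of \cite{Po} at $p=d$. The exponent $1-1/s$ is known from the estimation
of a given smooth functional \cite{Ne,KZ,KL,CK}. Here the target is instead defined
implicitly by the unknown function $\E\ell$.

Section~\ref{sec:main} states the conditions and the results. Appendix~\ref{app:dev}
contains the bounds on the derivatives of $\LL$, and Appendix~\ref{app:proofs} the
remaining proofs.

\section{Main results}\label{sec:main}

\subsection{Conditions}

We use the coordinates
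\[
n^{-1/2}\Dr(\theta-\theta^*),\qquad
\IF_{\eta\eta}^{1/2}(\eta-\eta^*)+\IF_{\eta\eta}^{-1/2}\IF_{\eta\theta}(\theta-\theta^*).
\]
In these coordinates $\ups^*=0$, $\IF=I$, $\Dr(\tth-\theta^*)=\sqrt n\,\tth$ and
$\xr=n^{-1/2}\nabla_\theta\LL(0)$. Norms are Euclidean or operator norms, and
$\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. The first condition fixes a
neighborhood of the true point.

\begin{description}
\item[$(\mathcal I)$] For some $\mathtt u\in(0,1]$, the ball
$U=\{\|\ups\|\le\mathtt u\}$ lies in the interior of the parameter set, and
$\|\nabla^2\E\ell(Y,\ups)+I\|\le1/8$ on $U$.
\end{description}

The second is a condition of Cram\'er's type, imposed in fixed directions only. Put
\[
M(y;u)=|u^\top\nabla\ell(y,0)|,\qquad
M(y;u_1,\dots,u_j)=\sup_{\ups\in U}\bigl|\nabla^j\ell(y,\ups)[u_1,\dots,u_j]\bigr|
\quad(j\ge2).
\]

\begin{description}
\item[$(\mathcal S_k)$] The function $\ell(y,\cdot)$ is $k$ times continuously
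differentiable. There are $K>0$ and $\alpha\in(0,1]$ such that, for all $j\le k$ and
all unit vectors $u_1,\dots,u_j$,
\[
\E\exp\bigl\{(M(Y;u_1,\dots,u_j)/K)^\alpha\bigr\}\le2 .
\]
\end{description}

Below, $C$ is a large and $c$ a small constant, both depending only on
$\alpha,K,\mathtt u$. Fix $x\ge1$ and write
\[
\eps=\sqrt{d/n},\qquad \lambda=x+\log n .
\]

\begin{description}
\item[$(\mathcal R)$] If $\alpha=1$, then $d+\lambda^3\le cn$. If $\alpha<1$, then
$d\lambda^{1/c}\le cn$.
\end{description}

Asymptotic statements refer to sequences of models with fixed $\alpha,K,\mathtt u$, in
which $d=o(n)$ if $\alpha=1$ and $d(\log n)^{1/c}=o(n)$ if $\alpha<1$.

\begin{remark}
From now on $\tu$ and $\tu_0$ denote maximizers over $U$. By
Proposition~\ref{prop:dev} they are interior points with high probability. For concave
$\ell$ they are then the global maximizers. Otherwise one has to add the probability
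that a global maximizer leaves $U$. The main theorem of \cite{AS} assumes a
concentration bound of this kind as well.
\end{remark}

\begin{remark}
An exponential family satisfies $(\mathcal S_k)$ with $\alpha=1$ if the derivatives of
orders $2,\dots,k$ of its cumulant function are bounded on $U$. A regression model
$\ell=\psi(y,X^\top\ups)$ satisfies it with $\alpha=2/k$ if $X$ and
$\psi'(y,X^\top\ups^*)$ are sub-Gaussian and the derivatives of $\psi$ of orders
$2,\dots,k$ are bounded. This includes logistic regression with a well-conditioned
information matrix.
\end{remark}

\subsection{Wilks and Fisher expansions}

Define
\[
b=\E\,\Dr(\tth-\theta^*),\qquad a=\E\bigl(T-\|\xr+b\|^2\bigr).
\]

\begin{theorem}\label{thm:main}
Assume $(\mathcal I)$, $(\mathcal S_3)$ and $(\mathcal R)$. With probability at least
$1-e^{-x}$,
\begin{align}
\bigl\|\Dr(\tth-\theta^*)-\xr-b\bigr\|&\le Cx^C\sqrt{pd/n},\label{fisher}\\
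\bigl|T-\|\xr+b\|^2-a\bigr|&\le Cx^C\sqrt{d/n}\,\bigl(\sqrt p+\|b\|\bigr).\label{wilks}
\end{align}
The same bounds hold in $L^2$ without the factor $x^C$. The shifts satisfy
\begin{equation}\label{shifts}
\|b\|\le Cd/\sqrt n,\qquad |a|\le C\sqrt{d/n}\,\bigl(p+\|b\|^2\bigr).
\end{equation}
If $(\mathcal S_4)$ holds, then also
\begin{equation}\label{bartlett}
\bigl|a+\|b\|^2\bigr|=\bigl|\E T-\E\|\xr\|^2\bigr|\le Cd^2/n .
\end{equation}
\end{theorem}

\begin{remark}
The bounds \eqref{fisher}--\eqref{shifts} imply \eqref{old}. For fixed $p$ the
remainder in \eqref{fisher} is smaller than that in \eqref{old} by the factor
$\sqrt d$. Under $(\mathcal S_4)$ one gets $T=\|\xr\|^2+O_P(d/\sqrt n+d^2/n)$, so the
factor $\sqrt p$ in \eqref{old} disappears.
\end{remark}

\begin{remark}
The theorem of \cite{AS} does not need independent data, but \eqref{fisher} does. Take
$p=1$ and
$\LL(\ups)=\sqrt n\,\xi^\top\ups-n\|\ups\|^2/2+\omega\sqrt n\,\theta\,\xi_\eta^\top\eta$,
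where $\xi$ is standard normal and $\omega$ is an independent random sign. The local
conditions of \cite{AS} hold with constants of the same order as in the i.i.d.\ case.
Yet $\sqrt n\,\tth\,(1-\|\xi_\eta\|^2/n)=\xi_\theta+\omega\|\xi_\eta\|^2/\sqrt n$, so
the shift has a random sign.
\end{remark}

\begin{remark}
For $\alpha<1$, some logarithmic factor in $(\mathcal R)$ is needed in general. Take
$\ell=Z^\top\ups-\|\ups\|^2/2+\omega(X^\top\ups)^2/2$ with independent standard normal
$Z,X,\omega$, so that $\alpha=2/3$. If $d\sqrt{\log n}\gg n$, then with high
probability $\LL$ is strictly convex along the $X_i$ with the largest $\omega_i$. Hence
$\tu$ lies on the boundary of $U$. We have not optimized the power of the logarithm.
\end{remark}

\subsection{Critical dimension}

Let $d_K$ be the Kolmogorov distance. We say that the \emph{Wilks phenomenon} holds if
$d_K(T,\chi^2_p)\to0$. The dimension $p$ may grow with $n$.

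\begin{corollary}\label{cor:crit}
Assume $(\mathcal I)$, $(\mathcal S_3)$ and $\Cov(\xr)=I_p$, as is the case in a
correctly specified regular model.
\begin{enumerate}
\item[(i)] $d_K\bigl(T-a,\chi^2_p(\|b\|^2)\bigr)\to0$, where $\chi^2_p(\|b\|^2)$ is
the noncentral chi-square law.
\item[(ii)] The Wilks phenomenon holds if and only if $\E T=p+o(\sqrt p)$.
\item[(iii)] Under $(\mathcal S_4)$, the Wilks phenomenon holds if $d^2=o(n\sqrt p)$.
\end{enumerate}
\end{corollary}

The Gaussian linear model shows that these results are sharp.

\begin{proposition}\label{prop:sharp}
Let $y=X^\top\beta+\sigma Z$ with independent standard normal $X$ and $Z$, and with
true values $\beta=0$, $\sigma=1$. Let $1\le p\le d=o(n)$ be arbitrary sequences. Both
models below satisfy $(\mathcal I)$ and $(\mathcal S_4)$ with $\alpha=1$.
\begin{enumerate}
\item[(i)] Let $\sigma$ be known and $\ups=\beta$. Then $b=0$. For large $n$, each of
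$\Dr(\tth-\theta^*)-\xr$ and $T-\|\xr\|^2$ differs from any given constant by at least
$c\sqrt{pd/n}$ with probability at least $c$.
\item[(ii)] Let $\ups=(1/\sigma,\beta/\sigma)$, and let $\theta$ consist of its first
$p$ coordinates. Then the Wilks phenomenon holds if and only if $d^2=o(n\sqrt p)$.
\end{enumerate}
\end{proposition}

\subsection{Bias correction and efficiency}

The vector $b$ depends on the unknown distribution. It can be removed if the
\emph{expected} log-likelihood is smoother. Fix an integer $s\ge2$; constants may now
depend on $s$.

\begin{description}
\item[$(\mathcal L_s)$] $\|\nabla^j\E\ell(Y,\ups)\|\le K$ for all $\ups\in U$ and
$2\le j\le s+1$.
\end{description}

Put $k=s-1$, and $\kappa_S=(-1)^{k-|S|}|S|^k/k!$ for nonempty
$S\subset\{1,\dots,k\}$. Split the sample into $N=1+\sum_{l=0}^{k-1}k^l$ blocks of equal
size; for simplicity, let $N$ divide $n$. On the first block compute the MLE
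$\ups_\circ$ and the observed information per observation $F_\circ$ at $\ups_\circ$.
For any other block $B$ define the Newton step
\[
\Psi_B(\ups)=\ups+F_\circ^{-1}\,|B|^{-1}\sum_{i\in B}\nabla\ell(Y_i,\ups).
\]
The estimator of level $0$ is $\ups_\circ$. Given $k$ estimators $V_1,\dots,V_k$ of
level $l$ that share only the first block, and a new block $B$, the estimator of level
$l+1$ is
\begin{equation}\label{rec}
V=\sum_S\kappa_S\Psi_B(\bar V_S),\qquad \bar V_S=|S|^{-1}\sum_{j\in S}V_j .
\end{equation}
Let $\hat\theta$ be the $\theta$-component of the estimator of level $k$, averaged over
the $N$ cyclic rotations of the blocks. The construction is equivariant under affine
changes of coordinates, so it does not use $\ups^*$ or $\IF$. The idea of putting
independent estimators into the arguments of a multilinear form is taken from
\cite{Ne,KL}; see also \cite{Ro}.

\begin{theorem}\label{thm:debias}
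\begin{enumerate}
\item[(i)] Under $(\mathcal I)$, $(\mathcal S_3)$ and $(\mathcal L_s)$,
\[
\Dr(\hat\theta-\theta^*)=\xr+O_P\bigl(\sqrt{pd/n}+\sqrt n\,(d/n)^{s/2}\bigr).
\]
\item[(ii)] Let $10\le d\le cn$. There are a function $\ell$ and finitely many Gaussian
laws of $Y$ that satisfy these conditions with constants depending only on $s$, and
have the following property. For every estimator $\check\theta$, one of these laws
gives $\P\{\|\Dr(\check\theta-\theta^*)\|\ge\sqrt n\,(d/n)^{s/2}\}\ge1/4$.
\end{enumerate}
\end{theorem}

For fixed $p$ and a correctly specified model, $\hat\theta$ is thus asymptotically
normal and efficient when $d=o(n^{1-1/s})$.

\subsection{Models without a third derivative}

For i.i.d.\ data, the local conditions of \cite{AS} take the following form. Here
$\|\cdot\|_{\psi_1}$ is the sub-exponential norm.

\begin{description}
\item[$(\mathcal{AS})$] The function $\ell(y,\cdot)$ is continuously differentiable.
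For $\ups,\ups'\in U$ and unit $u$, we have
$\|\nabla^2\E\ell(Y,\ups)+I\|\le K\|\ups\|$ and
\[
\|u^\top\nabla\ell(Y,0)\|_{\psi_1}\le K,\qquad
\|u^\top\{\nabla\ell(Y,\ups)-\nabla\ell(Y,\ups')\}\|_{\psi_1}\le K\|\ups-\ups'\| .
\]
\end{description}

\begin{theorem}\label{thm:rough}
\begin{enumerate}
\item[(i)] Assume $(\mathcal I)$, $(\mathcal{AS})$, $n\ge2$ and $d\log n\le cn$. Then
\[
\E\bigl\|\Dr(\tth-\theta^*)-\xr-b\bigr\|^2
\le C\,\frac{pd\log n}n\Bigl(1+\frac d{\sqrt n}\Bigr).
\]
\item[(ii)] Let $p=1$ and let $d$ be odd with $n^{4/5}\ll d\ll n$. There are models
that satisfy $(\mathcal I)$ and $(\mathcal{AS})$ with absolute constants, and numbers
$\gamma_n\asymp d^{9/8}/n$, such that for large $n$ the difference
$\Dr(\tth-\theta^*)-\xr$ takes each of the values $\pm\gamma_n$ with probability at
least $1/10$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under $(\mathcal{AS})$ alone, the bound \eqref{fisher} is therefore false for
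$d\gg n^{4/5}$. For fixed $p$, its left side still tends to zero if
$d=o(n^{3/4}/\sqrt{\log n})$. For $d\gg n^{8/9}$ it need not be bounded in
probability, whatever the centering. We do not know the exact exponent between $3/4$
and $8/9$.
\end{remark}

\appendix

\section{Deviation bounds for the derivatives}\label{app:dev}

\subsection{Notation and moment bounds}

Write $g_j(\ups)$ and $H_j(\ups)$ for the gradient and the Hessian of
$\ell(Y_j,\cdot)$. Put
\[
\bar g(\ups)=\frac1n\sum_jg_j(\ups),\quad F(\ups)=-\frac1n\sum_jH_j(\ups),\quad
g_j=g_j(0),\quad \bar g=\bar g(0),\quad \delta=\tu-\tu_0 .
\]
Let $\Pi_0$ and $\Pi_1$ be the orthogonal projections onto the $\theta$- and
$\eta$-coordinates. The function $M_j=M(Y_j;\cdot)$ is symmetric and is a seminorm in
each argument. Define
\[
\Theta(w)=\sup_{\|u\|=\|v\|=1}\frac1n\sum_jM_j(w,u,v).
\]
For $\ups,\ups'\in U$ we have
\begin{equation}\label{lip}
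\|\{F(\ups)-F(\ups')\}w\|\le\Theta(w)\|\ups-\ups'\|,\qquad
\|F(\ups)-F(0)\|\le\Theta(\ups).
\end{equation}

An event is \emph{overwhelming} if its probability is at least $1-Ce^{-\lambda^3}$. We
write $Z\prec h$ if, for every fixed $A$,
\[
\|Z\|_{L^q}\le C_A\,q^C h\qquad\text{for }2\le q\le A\lambda .
\]
This relation respects sums and products. Markov's inequality with $q=2x$ turns it into
$\P(\|Z\|>Cx^Ch)\le e^{-2x}$. All variables below are $\prec n^C$, and the indicator of
the complement of an overwhelming event is $\prec n^{-A}$ for every $A$. So in proving
$Z\prec h$ with $h\ge n^{-C}$ we may work on an overwhelming event.

We use three elementary facts.
\begin{enumerate}
\item[(M1)] If $Z^{(i)}$ does not depend on $Y_i$, then
$\|Z-\E Z\|_{L^q}\le2q\,(\sum_i\|Z-Z^{(i)}\|_{L^q}^2)^{1/2}$ for real $Z$ and $q\ge2$.
Indeed, the $i$th Doob martingale difference of $Z$ has norm at most
$2\|Z-Z^{(i)}\|_{L^q}$, and Burkholder's inequality applies.
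\item[(M2)] If each of the $m$ coordinates of a vector is $\prec h$, then the vector is
$\prec\sqrt m\,h$. In particular, $\bar g\prec\eps$ by (M1).
\item[(M3)] Let $v_l=v_l'+v_l''$, where $(v'_1,\dots,v'_k)$ is independent of $Y_i$
and $\|v_l'\|+\sqrt d\,\|v_l''\|\prec h_l$. Then
$M_i(v_1,\dots,v_k)\prec h_1\cdots h_k$. To see this, expand each $v''_l$ in an
orthonormal basis, use subadditivity and the Cauchy--Schwarz inequality, and apply
$(\mathcal S_k)$ conditionally on the $v'_l$.
\end{enumerate}
We also use two deterministic facts.
\begin{enumerate}
\item[(D1)] If $\nabla^2f\preceq-I/2$ on $U$, the maximizer of $f$ over $U$ lies within
$2\|\nabla f(\ups)\|$ of any $\ups\in U$. The same holds for the restriction of $f$ to
$\{\theta=0\}$.
\item[(D2)] If $\|\bar F-I\|\le1/2$, then $\|v\|\le2\|\Pi_0v\|+2\|\Pi_1\bar Fv\|$ for
all $v$. This follows from $\Pi_1v=\Pi_1\bar Fv+\Pi_1(I-\bar F)v$.
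\end{enumerate}

\subsection{Groups of observations}

The next lemma adapts the Gaussian shift argument behind the dual Sudakov inequality
\cite[Section 3.3]{LT}.

\begin{lemma}\label{lem:shift}
Assume $(\mathcal S_3)$. For $l=1,\dots,k$, where $k\le3$, let
\[
W_l=\{w=c_l+B_lz:\ \|z\|^2\le m,\ \|w\|\le1\},
\]
with deterministic vectors $c_l$ and matrices $B_l$ such that $\|B_l\|_{\HS}\le1$.
Then, for $t\ge1$,
\[
\P\Bigl(\exists\,w_l\in W_l:\ \min_{j\le m}M_j(w_1,\dots,w_k)>Ct^{1/\alpha}\Bigr)
\le e^{-mt}.
\]
\end{lemma}

\begin{proof}
Put $\tau=Ct^{1/\alpha}$ and $R=1+\sqrt{2k}$. Let $E$ be the random set of all
$\zeta=(\zeta_1,\dots,\zeta_k)$ such that the vectors $c_l+B_l\zeta_l$ have norm at
most $R$, and $M_j$ exceeds $\tau$ at these vectors for at least $m2^{-k}$ indices
$j\le m$. Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be standard normal, with law $\Gamma$.
By Fubini's theorem and independence,
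\[
\E\,\Gamma(E)\le2^m\bigl[2\exp\{-(\tau/(KR^k))^\alpha\}\bigr]^{m2^{-k}} .
\]

Suppose the event of the lemma occurs at $w_l=c_l+B_lz_l$. A seminorm is at least as
large at one of the points $w\pm y$ as at $w$. Hence, for every $\gamma$ and every
$j\le m$, some choice of signs gives
$M_j(w_1\pm B_1\gamma_1,\dots,w_k\pm B_k\gamma_k)>\tau$. One of the $2^k$ choices
serves at least $m2^{-k}$ indices. With probability at least $1/2$ we also have
$\|B_l\gamma_l\|^2\le2k$ for all $l$. By symmetry, $\Gamma(E-z)\ge2^{-k-1}$.

The Cauchy--Schwarz inequality gives $\Gamma(E-z)^2\le\Gamma(E)e^{\|z\|^2}$. Therefore
$\Gamma(E)\ge4^{-k-1}e^{-km}$. Markov's inequality completes the proof.
\end{proof}

\subsection{The third derivative in stable directions}

\begin{proposition}\label{prop:dev}
Assume $(\mathcal I)$, $(\mathcal S_3)$ and $(\mathcal R)$, and fix a unit vector $e$.
Then $F(0)-I\prec\eps$. On an overwhelming event, for all $\ups\in U$ and $i\le n$,
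\begin{gather}
\|F(\ups)-I\|\le1/4,\qquad \|H_i(\ups)\|\le n/4,\qquad
\|\bar g\|+\|g_i\|/n\le\mathtt u/4,\label{good1}\\
\Theta(\tu)\le C(\|\tu\|+\eps),\qquad \Theta\bigl(F(\tu)^{-1}e\bigr)\le C,\qquad
\Theta(\delta)\le C\bigl(\|\delta\|+\sqrt{p/n}\bigr).\label{good2}
\end{gather}
\end{proposition}

\begin{proof}[Proof for $\alpha=1$]
By subadditivity, the supremum of $n^{-1}\sum_jM_j(w,u,v)$ over unit vectors is at most
twice its maximum over a $1/6$-net. Bernstein's inequality and a union bound give
$\Theta(w)\le C\|w\|$ for all $w$ on an overwhelming event. This yields \eqref{good2},
once \eqref{good1} is known. It also makes $F$ Lipschitz with constant $C$. So the
first bound in \eqref{good1} follows from Bernstein's inequality on nets of small
constant mesh in $U$ and in the sphere. Nets in the sphere likewise give
$F(0)-I\prec\eps$, $\|\bar g\|^2\le C(d+\lambda^3)/n$ and
$\|g_i\|+\sup_U\|H_i\|\le C(d+\lambda^3)$.
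\end{proof}

\begin{proof}[Proof for $\alpha<1$]
The letter $L$ denotes quantities of the form $C\lambda^C$. By $(\mathcal R)$, each
product $L\eps$ that occurs is as small as we wish. Sets $J\subset\{1,\dots,n\}$ have
size $m\in[1,d]$. A superscript $J$ means that the observations in $J$ are deleted,
while the factor $1/n$ is kept. Let $M_{(m)}$ be the $m$th largest of $M_1,\dots,M_n$.
All bounds hold on overwhelming events.

\emph{Step 1: arbitrary directions.} Apply Lemma~\ref{lem:shift} to every $J$, with
$c_l=0$, $B_l=I/\sqrt d$ and $t=6\lambda^3$. With $L_0=C\lambda^{3/\alpha}$ we get
\begin{equation}\label{order}
M_{(m)}(u_1,\dots,u_k)\le L_0\,(d/m)^{k/2}\qquad(m\le d,\ k\le3,\ \|u_l\|\le1).
\end{equation}
In particular, at most $d$ of the values $M_j$ exceed $L_0$. For unit $u$ and every $J$,
\begin{equation}\label{topsum}
\sum_{j\in J}M_j(u)\le2L_0\sqrt{md},\qquad \sum_{j\in J}M_j(u,u)\le Ld .
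\end{equation}

Truncate $M_j(w,u,v)$ and $u^\top H_j(\ups)u$ at $\pm L_0$, for unit $w,u,v$. This
changes their means by at most $1/n$. By \eqref{order} with $m=1$, the truncated
averages are $n^2$-Lipschitz in $w,u,v,\ups$, and so are their means. Hoeffding's
inequality on an $n^{-3}$-net shows that they are uniformly within $L\eps$ of their
means. By \eqref{topsum}, undoing the truncation changes $u^\top F(\ups)u$ by at most
$L\eps^2$, and so does deleting any $J$. Moreover $\|\bar g\|\le L\eps$, by (M1) with
$q=\lambda^3$. This proves \eqref{good1}, together with
\[
\|F^J(\ups)-I\|\le1/2,\qquad \|\bar g^J\|\le\mathtt u/4 .
\]
By (D1), all maximizers $\tu^J$ and $\tu^J_0$ are interior. At $\ups=0$ we may instead
apply Bernstein's inequality to the truncated variables on a $1/4$-net of the sphere.
They have bounded variance, so $F(0)-I\prec\eps+L\eps^2\le2\eps$.

Let $\nu(w)$ be the least number such that, for all $m\le d$ and unit $u,v$,
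\[
M_{(m)}(w,u)\le\nu(w)\sqrt{d/m},\qquad M_{(m)}(w,u,v)\le\nu(w)\,d/m .
\]
By \eqref{order}, $\nu(w)\le L_0\sqrt d\,\|w\|$. In the sum defining $\Theta(w)$,
bound the $d$ largest terms through $\nu(w)$ and the others by the truncated average.
This gives
\begin{equation}\label{thetanu}
\Theta(w)\le C\|w\|+L\eps^2\nu(w).
\end{equation}
We also have $\sum_{j\in J}M_j(w,u)\le2\sqrt{md}\,\nu(w)$ for unit $u$. Together with
\eqref{lip} this shows that
\begin{equation}\label{pert}
\|\{F(\ups)-F^J(\ups')\}w\|\le L\frac{\sqrt{md}}n\,\{\|w\|+\nu(w)\}
\qquad\text{if }\|\ups-\ups'\|\le L\frac{\sqrt{md}}n .
\end{equation}
Note that $\sqrt{md}/n=\eps^2\sqrt{m/d}$.

\emph{Step 2: stable directions.} Let $\rho\in[n^{-1/2},1]$ be deterministic and let
$w$ be a random vector with $\|w\|\le2$. Suppose that for every $J$
\begin{equation}\label{stable}
\begin{gathered}
w=c_J+B_Jz_J+y_J,\qquad \|B_J\|_{\HS}\le\rho,\qquad \|z_J\|\le L\sqrt m,\\
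\|y_J\|\le L\sqrt{m/d}\,\{\rho+\|w\|+\eps^2\nu(w)\},
\end{gathered}
\end{equation}
where $c_J$ and $B_J$ depend only on $(Y_j)_{j\notin J}$. We claim that
\begin{equation}\label{closure}
\nu(w)\le L(\rho+\|w\|),\qquad \Theta(w)\le C(\rho+\|w\|).
\end{equation}

For every $J$ and every $\sigma\in\{\rho,2\rho,\dots,n^3\rho\}$, apply
Lemma~\ref{lem:shift} conditionally on $(Y_j)_{j\notin J}$, with $t=6\lambda^3$ and
$k=2,3$. For $W_1$ use the center $c_J/\sigma$ and the block matrix
$\frac12(B_J/\rho,\ I/\sqrt d)$. For the other $W_l$ use the ball of radius
$\sqrt{m/d}$, as in Step~1. The union of the exceptional events has probability at most
$Ce^{-\lambda^3}$.

Now let $\sigma$ be the least multiple of $\rho$ that exceeds
$4L\{\rho+\|w\|+\eps^2\nu(w)\}$, with $L$ from \eqref{stable}. It is at most $n^3\rho$
by the crude bound on $\nu(w)$. The coefficient vector
$(2\rho z_J/\sigma,\ 2\sqrt d\,y_J/\sigma)$ has squared norm at most $m$, so
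$w/\sigma\in W_1$ for every $J$. Since $M_{(m)}=\max_{|J|=m}\min_{j\in J}M_j$, we obtain
\[
\nu(w)\le L_0\sigma\le L\{\rho+\|w\|+\eps^2\nu(w)\}.
\]
As $L\eps^2\le1/2$, the last term can be absorbed on the left. With \eqref{thetanu}
this proves \eqref{closure}.

\emph{Step 3: the three vectors in \eqref{good2}.} We have
$\bar g^J(\tu)=-n^{-1}\sum_{j\in J}g_j(\tu)$ and
$|u^\top g_j(\tu)|\le M_j(u)+M_j(\tu,u)$. So (D1) gives
\[
\|\tu-\tu^J\|\le4\,\frac{\sqrt{md}}n\,\{L_0+\nu(\tu)\}.
\]
This is \eqref{stable} with $c_J=\tu^J$, $B_J=0$ and $\rho=\eps$. The first bound in
\eqref{good2} follows, and $\nu(\tu)\le L$. The same argument applies to $\tu_0$. Hence
\begin{equation}\label{group}
\|\tu-\tu^J\|+\|\tu_0-\tu_0^J\|\le L\sqrt{md}/n .
\end{equation}

For $w=F(\tu)^{-1}e$ take $c_J=F^J(\tu^J)^{-1}e$, $B_J=0$ and $\rho=1$. Then
$F^J(\tu^J)y_J=\{F^J(\tu^J)-F(\tu)\}w$, and \eqref{stable} follows from \eqref{pert}
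and \eqref{group}.

For $w=\delta$ let $\bar F$ be the average of $F$ over the segment $[\tu_0,\tu]$, and
$\bar F^J$ the average of $F^J$ over $[\tu_0^J,\tu^J]$. The $\eta$-gradient of $\LL$
vanishes at $\tu_0$ and at $\tu$, so $\Pi_1\bar F\delta=0$. Let $G_J\theta$ be the
vector with first block $\theta$ and $\Pi_1\bar F^JG_J\theta=0$. By (D2),
$\|G_J\|\le2$. Take $\rho=\sqrt{p/n}$ and
\[
c_J=G_J\tth^J,\qquad B_J=\frac{G_J}{2\sqrt n},\qquad
z_J=2\sqrt n\,(\tth-\tth^J),\qquad y_J=\delta-G_J\tth .
\]
Then $\|B_J\|_{\HS}\le\rho$, and $\|z_J\|\le L\sqrt m$ by \eqref{group}. Finally,
$\Pi_0y_J=0$ and $\Pi_1\bar F^Jy_J=\Pi_1(\bar F^J-\bar F)\delta$. So (D2), \eqref{pert}
and \eqref{group} give the required bound on $y_J$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $i$. For $t\in[0,1]$, give the $i$th observation the weight $t$. Denote the
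resulting objects by $F^t$, $\ups^t=(\theta^t,\eta^t)$, $\ups_0^t$,
$\delta^t=\ups^t-\ups^t_0$ and $T^t$. At $t=1$ they are the original ones, and at $t=0$
they do not depend on $Y_i$. All bounds are uniform in $i$, in $t$ and in the unit
vector $e$.

On the event \eqref{good1} we have $\|F^t-I\|\le1/2$ on $U$, and all maximizers are
interior. The normalized weighted gradient at $\ups^0$ equals $tg_i(\ups^0)/n$. So (D1)
and (M3) give
\begin{equation}\label{loo}
\ups^t,\ \ups_0^t\prec\eps,\qquad
\Delta^t:=\ups^t-\ups^0\prec\sqrt d/n,\qquad \ups_0^t-\ups_0^0\prec\sqrt d/n .
\end{equation}

\subsubsection{The Fisher expansion}

Let $w=F(\tu)^{-1}e$ and $w^0=F^0(\ups^0)^{-1}e$. Replace either vector by $e$ if its
matrix is not within $1/2$ of $I$. Then $w^0$ does not depend on $Y_i$. We have
\begin{align*}
F(\ups^0)(w-w^0)&=\{F(\ups^0)-F(\tu)\}w+n^{-1}H_i(\ups^0)w^0,\\
F(0)(w-e)&=\{F(0)-F(\tu)\}w+\{I-F(0)\}e .
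\end{align*}
Since $\Theta(w)\le C$, it follows from \eqref{lip}, \eqref{loo} and (M3) that
\begin{equation}\label{wstab}
w-w^0\prec\sqrt d/n,\qquad w-e\prec\eps .
\end{equation}

Multiply the identity $tg_i(\ups^0)/n=\int_0^1F^t(\ups^0+z\Delta^t)\Delta^t\,dz$ by
$w^\top$. Use $F^t=F+(1-t)H_i/n$ and $w^\top F(\tu)=e^\top$. This gives
\[
\Bigl|\frac tn\,w^\top g_i(\ups^0)-e^\top\Delta^t\Bigr|
\le\Theta(w)\bigl(\|\Delta^t\|+\|\Delta^1\|\bigr)\|\Delta^t\|+\frac1nM_i(w,\Delta^t)
\prec\frac d{n^2}.
\]
By (M3) and \eqref{wstab}, also
$|w^\top g_i(\ups^0)-e^\top g_i|\le M_i(w-e)+M_i(w,\ups^0)\prec\eps$. Therefore
\begin{equation}\label{key}
e^\top(\Delta^t-tg_i/n)\prec\eps/n .
\end{equation}
Apply (M1) to $Z=e^\top(\tu-\bar g)$ with $Z^{(i)}=e^\top(\ups^0-\bar g+g_i/n)$. By
\eqref{key} with $t=1$,
\begin{equation}\label{coord}
e^\top(\tu-\bar g-\E\tu)\prec\eps/\sqrt n .
\end{equation}
Now (M2), applied to the first $p$ coordinates, proves \eqref{fisher}.

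Next, $\bar g=\int_0^1F(z\tu)\tu\,dz$. Hence
\[
|e^\top(\tu-\bar g)|\le\Theta(w)\|\tu\|^2+\|w-e\|\,\|\bar g\|\prec\eps^2 .
\]
Taking expectations gives $\|\E\tu\|\le C\eps^2$, and so $\|b\|\le Cd/\sqrt n$. With
\eqref{coord} and (M2) we also get
\begin{equation}\label{fullvec}
\tu-\bar g\prec\eps^2 .
\end{equation}

\subsubsection{The Wilks expansion}

Put $r=(\sqrt p+\|b\|)/\sqrt n$, $v=\Pi_0(\bar g+\E\tu)$ and $v^0=v-\Pi_0g_i/n$. Then
$n\|v\|^2=\|\xr+b\|^2$. By \eqref{coord} and \eqref{key}, $\tth\prec r$ and
$\theta^t-\tth\prec\sqrt p/n\le r/\sqrt n$.

Let $\bar F^t$ be the average of $F^t$ over $[\ups_0^t,\ups^t]$, so that
$\Pi_1\bar F^t\delta^t=0$. By (D2), $\delta^t\prec r$. By \eqref{good2},
$\Theta(\delta)\prec r$. From \eqref{lip} and $F(0)-I\prec\eps$ we obtain
\begin{equation}\label{seg}
\sup_{\ups\in[\tu_0,\tu]}\|\{F(\ups)-I\}\delta\|\prec\eps r .
\end{equation}
Thus $\Pi_1\delta=\Pi_1(I-\bar F^1)\delta\prec\eps r$, and \eqref{coord} gives
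$\delta-v\prec\eps r$. By Taylor's formula at $\tu$,
\[
T=2n\int_0^1(1-z)\,\delta^\top F(\tu-z\delta)\,\delta\,dz .
\]
With \eqref{seg} this yields $T-n\|v\|^2\prec n\eps r^2$, which proves the bound on $a$
in \eqref{shifts}.

To bound the fluctuation, apply (D2) to $\delta^t-\delta$, using
$\Pi_1\bar F^t(\delta^t-\delta)=\Pi_1(\bar F^1-\bar F^t)\delta$. In the term with $H_i$
write $\delta=\delta^0+(\delta-\delta^0)$ and use $\|H_i\|\le n/4$. This gives
\begin{align*}
\|\delta^t-\delta\|\le{}&2\|\theta^t-\tth\|
+2\Theta(\delta)\bigl(\|\ups^t-\tu\|+\|\ups_0^t-\tu_0\|\bigr)\\
&+\frac2n\sup_{\|u\|=1}M_i(\delta^0,u)+\frac12\|\delta^0-\delta\| .
\end{align*}
The first three terms are $\prec r/\sqrt n$. Take first $t=0$ and then general $t$ to
get
\[
\delta^t-\delta^0\prec r/\sqrt n,\qquad \delta^0-v^0\prec\eps r .
\]

The maximum of the weighted log-likelihood has derivative $\ell(Y_i,\ups^t)$ in $t$,
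and similarly under the constraint. Hence
\[
T-T^0=2\int_0^1\{\ell(Y_i,\ups^t)-\ell(Y_i,\ups_0^t)\}\,dt .
\]
Since $\sqrt d\cdot r/\sqrt n=\eps r$, fact (M3) gives
\[
\bigl|\ell(Y_i,\ups^t)-\ell(Y_i,\ups^t_0)-g_i^\top v^0\bigr|
\le M_i(\delta^t-v^0)+M_i(\delta^t,\ups^t)+M_i(\delta^t,\ups_0^t)\prec\eps r .
\]
On the other hand, $n\|v\|^2-n\|v^0\|^2=2g_i^\top v^0+\|\Pi_0g_i\|^2/n$, and the last
term is $\prec p/n\le\eps r$. So $Z=T-n\|v\|^2$ and $Z^{(i)}=T^0-n\|v^0\|^2$ satisfy
$Z-Z^{(i)}\prec\eps r$. By (M1), $Z-a\prec\sqrt n\,\eps r$, which is \eqref{wilks}.

\subsubsection{The mean of the excess}

Assume $(\mathcal S_4)$. It suffices to show that
\begin{equation}\label{meanfull}
n^{-1}\E\{\LL(\tu)-\LL(0)\}=\tfrac12\E\|\bar g\|^2+O(\eps^4).
\end{equation}
Indeed, the submodel $\theta=0$ satisfies the same conditions, and subtracting its
version of \eqref{meanfull} gives \eqref{bartlett}.

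By \eqref{fullvec}, $n^{-1}\{\LL(\tu)-\LL(\bar g)\}\prec\eps^4$. Let
$\tau_i=\nabla^3\ell(Y_i,0)$. By (M3), $M_i(\bar g,\bar g,\bar g,\bar g)\prec\eps^4$.
So, up to a term $\prec\eps^4$,
\[
n^{-1}\{\LL(\bar g)-\LL(0)\}=\tfrac12\|\bar g\|^2+\tfrac12\bar g^\top\{I-F(0)\}\bar g
+\frac1{6n}\sum_i\tau_i[\bar g,\bar g,\bar g].
\]
The variables $g_j$ and $I+H_j$ are centered. Hence, by (M3),
\[
\E\,\bar g^\top\{I-F(0)\}\bar g=n^{-2}\,\E\,g_1^\top(I+H_1)g_1=O(d^2/n^2).
\]
With $\bar g'=\bar g-g_1/n$ we find in the same way
\[
\E\,\tau_1[\bar g,\bar g,\bar g]=\frac{n-1}{n^3}\,\E\,\tau_1[g_2,g_2,g_2]
+\frac3n\,\E\,\tau_1[\bar g',\bar g',g_1]+\frac1{n^3}\,\E\,\tau_1[g_1,g_1,g_1].
\]
By (M3), the three terms are $O(d^{3/2}/n^2)$, $O(\eps^2d/n)$ and $O(d^3/n^3)$. This
proves \eqref{meanfull}. \qed

\subsection{Proof of Corollary~\ref{cor:crit}}

Put $\sigma=\sqrt p+\|b\|$ and let $\phi$ have three bounded derivatives. In
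$\E\phi\{(\|\xr+b\|^2-t)/\sigma\}$, replace the vectors $\Pi_0g_i$ one at a time by
independent standard normal vectors in $\R^p$. At each step the current vector $X$
enters through $Q=2n^{-1/2}S^\top X+n^{-1}\|X\|^2$, where $S\prec\sigma$ is independent
of $X$. Given $S$, the two versions of $Q$ have equal means, and their second moments
differ by $O(\|S\|pn^{-3/2}+p^2n^{-2})$. Also $\E|Q|^3=O(\sigma^3n^{-3/2})$. The total
change is therefore $O(\sqrt{p/n})$, uniformly in $t$ and $b$.

The law $\chi^2_p(\|b\|^2)$ is that of $(Z+\|b\|)^2+\chi^2_{p-1}$ with independent
summands and standard normal $Z$. So the distribution functions of
$\chi^2_p(\|b\|^2)/\sigma$ are uniformly equicontinuous. Hence
$d_K(\|\xr+b\|^2,\chi^2_p(\|b\|^2))\to0$, and adding a term $o_P(\sigma)$ does not
affect this. Now \eqref{wilks} gives (i).

Let $\mu=\E T-p=a+\|b\|^2$. By \eqref{shifts}, $\|b\|^2\le2|\mu|+o(p)$. By
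\eqref{wilks},
\[
T=\|\xr\|^2+2b^\top\xr+\mu+R,\qquad \|R\|_{L^2}=o(\sigma).
\]
If $\mu=o(\sqrt p)$, then $T=\|\xr\|^2+o_P(\sqrt p)$, and the Wilks phenomenon holds.
Conversely, suppose it holds. We have $\Var T\le C(p+|\mu|)$, so tightness of
$(T-p)/\sqrt p$ forces $\mu=O(\sqrt p)$. Then $(T-p)/\sqrt p$ is bounded in $L^2$, and
its mean differs by $o(1)$ from that of $(\chi^2_p-p)/\sqrt p$, which is zero. This
proves (ii). Part (iii) follows from (ii) and \eqref{bartlett}. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

With $\tau=1/\sigma$ and $\gamma=\beta/\sigma$ we have
$\ell=\log\tau-(\tau y-X^\top\gamma)^2/2$ up to a constant. This function is concave.
In fixed directions, its score and Hessian are products of two Gaussian variables plus
bounded terms. Its higher derivatives are deterministic and bounded near $\tau=1$. So
the conditions hold, and we may use the explicit global maximizers.

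(i) The symmetry $y\mapsto-y$ gives $b=0$. Let $\mathbf X=(\mathbf X_\theta,\mathbf X_\eta)$
be the design matrix and $S=\mathbf X^\top\mathbf X/n$. Let $P$ and $P_\eta$ be the
projections onto the column spaces of $\mathbf X$ and $\mathbf X_\eta$. Given
$\mathbf X$, the vector $\sqrt n(\tu-\bar g)$ is centered normal with covariance
$S^{-1}(S-I)^2$. On the event $\|S\|\le2$, whose probability tends to one, the
$\theta$-block of this matrix has trace at least $\frac12\|(S-I)\Pi_0\|_{\HS}^2$.

Given $\mathbf X$, the difference $T-\|\xr\|^2$ is a Gaussian quadratic form with matrix
$P-P_\eta-\mathbf X_\theta\mathbf X_\theta^\top/n$. The squared Hilbert--Schmidt norm
of this matrix equals
$\|S_{\theta\theta}-I\|_{\HS}^2+2\|P_\eta\mathbf X_\theta\|_{\HS}^2/n$.

We have $\E\|(S-I)\Pi_0\|_{\HS}^2=p(d+1)/n$,
$\E\|S_{\theta\theta}-I\|_{\HS}^2=p(p+1)/n$ and
$\|P_\eta\mathbf X_\theta\|_{\HS}^2\sim\chi^2_{p(d-p)}$. By hypercontractivity and the
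Paley--Zygmund inequality, a nonnegative Gaussian polynomial of degree at most four
exceeds half its mean with probability at least $c$. Apply this first to these three
variables. Then apply it conditionally on $\mathbf X$ to the squared distance from the
given constant.

(ii) Sufficiency is Corollary~\ref{cor:crit}(iii). A direct computation gives
\[
T=\chi^2_{p-1}+n(\tilde\sigma^2-1-\log\tilde\sigma^2),\qquad
n\tilde\sigma^2\sim\chi^2_{n-d+1},
\]
with independent summands. The second summand is $(1+o_P(1))(Z_n+\mu_n)^2$, where $Z_n$
is asymptotically standard normal and $\mu_n=(d-1)/\sqrt{2n}$. Suppose that
$\mu_n^2/\sqrt p$ is bounded away from zero along a subsequence. If $\mu_n\to\infty$,
the second summand is $(1+o_P(1))\mu_n^2$, which is not negligible on the scale
$\sqrt p$. If $\mu_n$ is bounded, then so is $p$, and every limit law of $T$ is
noncentral. In both cases the Wilks phenomenon fails. \qed

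\subsection{Proof of Theorem~\ref{thm:debias}}

(i) By Proposition~\ref{prop:dev} and \eqref{lip},
$\|\ups_\circ\|+\|F_\circ-I\|=O_P(\eps)$. So we may condition on the first block and
assume that this sum is $O(\eps)$. In this proof, $O(\cdot)$ for a random variable
refers to every fixed conditional $L^q$ norm.

Let $P$ be the Taylor polynomial of degree $k$ of $\E g_1(\ups)$ at zero. For
$\ups\notin U$ redefine $g_i(\ups)=g_i+P(\ups)$. All points at which $\Psi_B$ is
evaluated will be $O(\eps)$, so this changes $\hat\theta$ with probability $o(1)$. Let
$\bar g_B$ be the mean of the $g_i$ over $B$. Then
\[
\Psi_B(\ups)=Q(\ups)+F_\circ^{-1}\{\bar g_B+\zeta_B(\ups)+R(\ups)\},\qquad
Q(\ups)=\ups+F_\circ^{-1}P(\ups).
\]
Here $R$ is deterministic with $\|R(\ups)\|\le C\|\ups\|^s$. For fixed $\ups$, the
vector $\zeta_B(\ups)$ is centered, and $u^\top\zeta_B(\ups)=O(\|\ups\|/\sqrt n)$ for
unit $u$. The polynomial $Q$ satisfies $Q(0)=0$ and
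$\nabla Q(0)=I-F_\circ^{-1}=O(\eps)$, and its higher coefficients are bounded.

Apply the polarization identity to the homogenization of $Q$ of degree $k$. It shows
that $\tilde Q(x_1,\dots,x_k)=\sum_S\kappa_SQ(\bar x_S)$ is affine in each argument and
that $\tilde Q(x,\dots,x)=Q(x)$. The case of a constant polynomial gives
$\sum_S\kappa_S=1$.

We prove by induction that an estimator of level $l$ can be written as $V=V'+O(\eps^s)$,
where $V'$ depends on the same blocks and
\[
V'=O(\eps),\qquad \|\E V'\|\le C\eps^{l+1},\qquad \|\Cov V'\|\le C/n .
\]
At level $0$ take $V'=\ups_\circ$. In \eqref{rec} take
\[
V'=\tilde Q(V_1',\dots,V_k')
+F_\circ^{-1}\Bigl\{\bar g_B+\sum_S\kappa_S\zeta_B(\bar V_S)\Bigr\}.
\]
Then $V'=O(\eps)$ and $V-V'=O(\eps^s)$. The $V'_j$ are i.i.d., so
$\E V'=Q(\E V_1')=O(\eps^{l+2})$. For unit $u$, the gradient of $u^\top\tilde Q$ in its
$j$th argument is $O(\eps)$ and is independent of $V'_j$. The Efron--Stein inequality
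gives $\Var(u^\top\tilde Q)\le C\eps^2/n$. The terms $(F_\circ^{-1}-I)\bar g_B$ and
$\zeta_B(\bar V_S)$ obey the same variance bound. Hence
\[
\|\Cov(V'-\bar g_B)\|\le C\eps^2/n,
\]
which completes the induction.

At level $k$ we obtain $\Pi_0(V-\bar g_B)=O_P(\eps\sqrt{p/n}+\eps^s)$, where $B$ is the
last block. In the $N$ rotations each block is last exactly once, so the vectors
$\bar g_B$ average to $\bar g$. This proves (i).

(ii) We use bumps with random signs, as in the lower bounds of \cite{Ne,KZ}. Choose
$2^{d-1}$ points $m_j\in\{0\}\times\R^{d-1}$ with norms at most $\eps/10$ and mutual
distances at least $\eps/20$. Let $\chi$ be smooth, equal to $1$ on $[0,10^{-4}]$ and
equal to $0$ beyond $4\cdot10^{-4}$. For signs $\omega_j$ put
\[
\ell(y,\ups)=y^\top\ups-\tfrac12\|\ups\|^2+h(\ups),\qquad
h(\ups)=\eps^s\,\ups_1\sum_j\omega_j\,\chi\bigl(\|\ups-m_j\|^2/\eps^2\bigr).
\]
The bumps have disjoint supports, and $\|\nabla^lh\|\le C\eps^{s+1-l}$ for $l\le s+1$.
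If $Y\sim\mathcal N(m_j,I)$, then $\ups^*=m_j+\omega_j\eps^se_1$ and $\IF=I$, and all
conditions hold around $\ups^*$.

Draw $j$ uniformly and let $\pi_j$ be its posterior probabilities. The
Kullback--Leibler divergences between the laws of the sample are at most $d/50$. Fano's
inequality gives $\E\max_j\pi_j\le1/4$. For independent random signs,
\[
\E\Bigl|\sum_j\omega_j\pi_j\Bigr|\le\Bigl(\E\sum_j\pi_j^2\Bigr)^{1/2}\le1/2 .
\]
Fix signs for which this bound holds. Then every rule guesses $\omega_j$ wrongly with
probability at least $1/4$. Apply this to the sign of $\check\theta_1$. \qed

\subsection{Proof of Theorem~\ref{thm:rough}}

(i) Put $\bar\eps=\sqrt{d\log n/n}$ and $\zeta(\ups)=\bar g(\ups)-\E\bar g(\ups)$. Take
$2^{-j}$-nets of $U$ for $j\ge3\log_2n$. Apply Bernstein's inequality, with exponent
$Cdj$, to the increments of $\zeta$ between all points of the nets $j$ and $j+1$.
Chaining shows that, with probability at least $1-n^{-20}$,
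\[
\|\bar g\|\le C\bar\eps,\qquad
\|\zeta(\ups)-\zeta(\ups')\|\le C\bar\eps\,(\|\ups-\ups'\|+n^{-3})\quad\text{on }U,
\]
for the full sample and for all leave-one-out samples. The complement of this event is
negligible in the $L^2$ bounds below.

For $\|z\|\le\bar\eps$ let $\Lambda(z)$ be the maximum over $U$ of
$f_z(\ups)=\LL(\ups)/n+z^\top\ups$, attained at $\ups(z)$. By $(\mathcal I)$ and the
first order condition, $\|\ups(z)\|\le C\bar\eps$. On the ball of this radius,
\[
\bar g(\ups)-\bar g(\ups')=-(\ups-\ups')+O\bigl(\bar\eps\,(\|\ups-\ups'\|+n^{-3})\bigr).
\]
Hence, for any $\ups$ in this ball and $\gamma=\nabla f_z(\ups)$,
\begin{equation}\label{quad}
\begin{aligned}
\ups(z)-\ups&=\gamma+O\bigl(\bar\eps\,(\|\gamma\|+n^{-3})\bigr),\\
\Lambda(z)-f_z(\ups)&=\tfrac12\|\gamma\|^2+O\bigl(\bar\eps\,(\|\gamma\|^2+n^{-6})\bigr).
\end{aligned}
\end{equation}

Fix a unit vector $e$. Put $t=\sqrt d\,n^{-3/4}$ and $G=\{\Lambda(te)-\Lambda(0)\}/t$.
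Then $|G|\le1$ always, and \eqref{quad} with $\ups=\tu$ gives
$G=e^\top\tu+t/2+O(\bar\eps t)$.

Let a prime denote deletion of $Y_i$. For $z\in\{0,te\}$ apply \eqref{quad} at
$\ups'(z)$, where $\gamma=g_i(\ups'(z))/n$. By independence,
$g_i(\ups'(z))-g_i=O(\bar\eps\sqrt d)$ in $L^4$. So, in $L^2$,
\[
\Lambda(z)-\Lambda'(z)=\frac1n\,\ell(Y_i,\ups'(z))+\frac{\|g_i\|^2}{2n^2}
+O\Bigl(\frac{\bar\eps d}{n^2}\Bigr).
\]
By \eqref{quad} for the reduced sample, $\ups'(te)-\ups'(0)=te+O(\bar\eps t)$. Again by
independence, $\ell(Y_i,\ups'(te))-\ell(Y_i,\ups'(0))=t\,e^\top g_i+O(\bar\eps t)$ in
$L^2$. Therefore
\[
\|G-G'-e^\top g_i/n\|_{L^2}\le C\bar\eps\,\{n^{-1}+d/(n^2t)\}.
\]
By (M1), the standard deviation of $\sqrt n\,e^\top(\tu-\bar g)$ is at most
\[
C\bar\eps\,\{1+d/(nt)+t\sqrt n\}\le C\bar\eps\,\bigl(1+\sqrt d\,n^{-1/4}\bigr).
\]
Summing the variances over the first $p$ coordinates proves (i).

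(ii) The idea is to hide the number of rare observations in the sample mean. Write
$d=2m+1$ and $N=\lceil e^{\sqrt m}\rceil$. An $m\times j$ standard Gaussian matrix maps
every unit vector to a vector whose norm is within $\sqrt j+t$ of $\sqrt m$, except
with probability $2e^{-t^2/2}$ \cite{DS}. A union bound gives points
$z_1,\dots,z_N\in\R^m$ such that
\begin{equation}\label{rip}
\Bigl|\,\Bigl\|\sum_lu_lz_l\Bigr\|-\sqrt m\,\Bigr|\le C\sqrt{j\log(eN/j)}
\end{equation}
for all $j\le N$ and all unit $u\in\R^N$ with at most $j$ nonzero entries. For unit $v$,
the $j$th largest of the numbers $|v^\top z_l|$ is then at most
$\sqrt{m/j}+C\sqrt{\log(eN/j)}\le C\log(eN/j)$. So the uniform law on $\{\pm z_l\}$ has
uniformly sub-exponential marginals.

Let $k=\lfloor c\sqrt m\rfloor$. Let $X$ be uniform on $\{\pm z_l\}$ with probability
$k/n$, and zero otherwise. Put $Y=(Z,X)$, with an independent standard normal
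$Z\in\R^{m+1}$. Consider the sums $n^{-1}\sum_{l\in S}\pm z_l$. Let $A_-$ be the set of
those with $|S|\le k-\sqrt k$, and $A_+$ the set of those with
$k+\sqrt k\le|S|\le2k$. With probability tending to one, no index $l$ occurs twice in
the sample. So, by the central limit theorem, $\bar X$ lies in each of $A_\pm$ with
probability at least $\Phi(-1)-o(1)$, where $\Phi(-1)>0.15$. By \eqref{rip} with
$j=3k$, the distance between $A_-$ and $A_+$ is at least $\sqrt m\,k^{1/4}/(2n)$. Call
this number $8D$. Then $D\asymp d^{5/8}/n$ and $n^{-1/2}\ll D\ll\eps$.

By Lasry and Lions \cite{LLi}, a bounded $1$-Lipschitz function on a Hilbert space is
uniformly within $D/2$ of a $1$-Lipschitz function whose gradient is $C/D$-Lipschitz,
with an absolute constant $C$. Apply this to $\min\{\operatorname{dist}(\cdot,A_-),8D\}$,
mollify slightly, and compose with a smooth step function. This gives a smooth
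$\varphi:\R^m\to[-1,1]$ that equals $\pm1$ within distance $D$ of $A_\pm$, with
$\|\nabla\varphi\|\le C/D$ and $\|\nabla^2\varphi\|\le C/D^2$.

Take smooth compactly supported functions $\chi_1$ and $\chi_2$, with $\chi_1(t)=t$ on
$[-1,1]$, $\chi_2=1$ on $[1/4,1]$ and $\chi_2=0$ on $[0,1/9]$. For
$\ups=(\theta,\eta_1,\eta_2)\in\R\times\R^m\times\R^m$ put
\[
\ell(y,\ups)=y^\top\ups-\tfrac12\|\ups\|^2+h(\ups),\qquad
h(\ups)=\eps D^2\,\chi_1(\theta/D)\,\chi_2\bigl(\|\eta_1\|^2/\eps^2\bigr)\,\varphi(\eta_2).
\]
Then $\|\nabla h\|\le C\eps D$ and $\|\nabla^2h\|\le C\eps$, and $h=0$ for
$\|\ups\|\le\eps/3$. So $\ups^*=0$, $\IF=I$, and $(\mathcal I)$ and $(\mathcal{AS})$
hold.

The first order condition reads $\tu=\bar Y+\nabla h(\tu)=\bar Y+o(D)$. With
probability tending to one, $|\tth|<D$ and $\|\tilde\eta_1\|^2/\eps^2\in[1/4,1]$. If
also $\bar X\in A_\pm$, then
\[
\sqrt n\,\tth-\xr=\sqrt n\,\partial_\theta h(\tu)=\pm\sqrt d\,D .
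\]
This proves (ii) with $\gamma_n=\sqrt d\,D$. \qed

\end{document}
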